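\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage{cleveref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}
\newtheorem{que}[Def]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wt}{\operatorname{wt}}

\title{A Quintic Surface Has at Most Eighteen Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal quintic surface in complex projective three-space has at most $18$ ordinary cusps. Together with a recent example by Borisov and Rito this determines the maximal number of cusps on a quintic. The main step is to show that two distinct three-divisible sets of twelve cusps never have eight points in common.
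\end{abstract}
\maketitle

\section{Introduction}

Let $S\subset\pp^3$ be a normal complex surface of degree $d$. A singular point of $S$ is a \emph{cusp} if it is of type $A_2$, i.e., analytically isomorphic to $xy=z^3$. It is a classical problem to determine how many singular points of a given type $S$ can have. For nodes on quintics the answer is $31$ by a theorem of Beauville \cite{beauville}. For cusps the answer is three if $d=3$ and eight if $d=4$ \cite{barth}, but it has been unknown for $d=5$. Varchenko's spectral bound \cite{varchenko} shows that a quintic has at most $20$ cusps. Rito found a quintic with $17$ cusps \cite{rito}, and Borisov and Rito recently constructed one with $18$ cusps and no other singularities \cite{borisovrito}. Borisov, Rito and Roulleau then proved that there is no quintic whose singular locus consists of $20$ cusps \cite{brr}. This leaves the case of $19$ cusps, which we settle here.

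\begin{thm}\label{thm:main}
A normal quintic surface in $\pp^3$ has at most $18$ cusps. Hence, by \cite{borisovrito}, the maximal number of cusps on a normal quintic is exactly $18$.
\end{thm}

We call a quintic \emph{cuspidal} if all of its singular points are cusps. A non-empty set of cusps is \emph{three-divisible} if it is the branch locus of a cyclic triple cover of the surface. On a quintic such a set has at least twelve elements \cite{tan}, and the quintics carrying one of size twelve were described by Barth and Rams \cite{barthrams}. In \cite{borisovrito} there is a family of quintics with two such sets that share seven points. Our second result says that this is the largest possible overlap, and \Cref{thm:main} will be deduced from it.

\begin{thm}\label{thm:eight}
On a cuspidal quintic, two distinct three-divisible sets of twelve cusps have at most seven points in common.
\end{thm}

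The proof in \cite{brr} rests on the holomorphic one-forms that come from three-divisible sets of $18$ cusps. For $19$ cusps, counting does not guarantee such sets, and we work with two-forms instead. An overlap of eight points would give a $(\Z/3\Z)^2$-cover with eight distinguished two-forms. We show that these satisfy the same three-term relations as the eight plane cubics that are eigenvectors for the non-trivial characters of the translation group of the Hesse pencil. The resulting map to $\pp^2$ contradicts a congruence modulo three. No computer calculations enter the upper bound.

Following \cite{tan,codes}, we record three-divisible sets in a ternary code.

\begin{Def}
Let $S$ be a cuspidal quintic with $n$ cusps and minimal resolution $X$. Let $E_p,E_p'$ be the exceptional curves over the cusp $p$. The \emph{code} $\cC$ of $S$ is the kernel of
\begin{equation*}
\F_3^n\to H^2(X,\F_3),\qquad v\mapsto\sum_p v_p\,(E_p-E_p').
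\end{equation*}
Its elements are called \emph{words}, and the \emph{weight} $\wt(v)$ is the size of the support of $v$. The three-divisible sets are the supports of the non-zero words.
\end{Def}

\section{The Code of a Quintic}

\subsection{General Observations}

We fix a cuspidal quintic $S$ and denote by $H$ the class of a plane section, which is also the canonical class. Divisors on $S$ are Weil divisors. We write $\sim$ for linear and $\equiv$ for numerical equivalence, and $\deg D=H\cdot D$.

Near a cusp, $S$ is the quotient of $\C^2$ by $(u,w)\mapsto(\zeta u,\zeta^{-1}w)$, where $\zeta$ is a primitive third root of unity. In particular the local class group is $\Z/3\Z$, and two curves through the cusp without a common component have local intersection number at least $\frac13$. A smooth curve through a cusp is not Cartier there.

Let $m(D)$ be the number of cusps at which $D$ is not Cartier. Pulling back to the minimal resolution shows that on any projective surface whose singularities are cusps we have
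\begin{equation}\label{eq:square}
D^2\in\tfrac23\,m(D)+\Z.
\end{equation}
On $S$ the Riemann--Roch theorem \cite[\S9]{reid} reads
\begin{equation}\label{eq:rr}
\chi(\cO_S(D))=5+\tfrac12\,D\cdot(D-H)-\tfrac13\,m(D).
\end{equation}
We will need some control over curves of small degree.

\begin{lem}\label{lem:curves}
Let $A$ be an effective divisor on $S$.
\begin{enumerate}
\item If $\deg A=1$, then $m(A)$ is the number of cusps on $A$, we have $m(A)\leq4$, and $A^2=\frac23m(A)-3\leq-\frac13$.
\item If $\deg A=2$, then $A^2\leq0$. If $A^2=0$, then $A$ is a reduced plane conic with $m(A)=6$, and it has no component in common with the residual cubic $A'$ in its plane.
\end{enumerate}
\end{lem}

\begin{proof}
If $A$ is a line or a reduced plane conic, then $\chi(\cO_S)-\chi(\cO_S(-A))=1$. By \eqref{eq:rr} this means
\begin{equation*}
A^2=\tfrac23\,m(A)-2-\deg A.
\end{equation*}
The partial derivatives of the equation of $S$ are quartics with finitely many common zeros, so a line contains at most four cusps. This proves (1). It also shows $A^2<0$ for a double line and for two skew lines.

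Now let $A$ be a reduced plane conic, and let $\Gamma=A+A'$ be the plane section containing it. If $A$ and $A'$ have no common component, then $6-\frac23m(A)=A\cdot A'\geq\frac13m(A)$, because $A'$ passes through every cusp at which $A$ is not Cartier. Hence $m(A)\leq6$.

It remains to show that $A$ contains at most five cusps if it shares a component with $A'$. Since $\Gamma$ is Cartier, a cusp on $A$ lies on two components of $\Gamma$ or on a component of multiplicity three. The reduced curve $\Gamma_{\mathrm{red}}$ has degree at most four, so $A$ has at most five points of the first kind. This settles the case where no component of $A$ has multiplicity three. Otherwise $\Gamma=3\Lambda_1+\Lambda_2+\Lambda_3$ with lines $\Lambda_i$ and $A=\Lambda_1+\Lambda_2$. Then there are at most four cusps on $\Lambda_1$ and at most one further cusp on $\Lambda_2$.
\end{proof}

\subsection{Weights and Dimension}

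By simultaneous resolution \cite{brieskorn} the surface $X$ is diffeomorphic to a smooth quintic. Thus it is simply connected and $H^2(X,\Z)$ is unimodular of rank $53$. Given a word $v$, lift it to $\Z^n$, divide $\sum v_p(E_p-E_p')$ by three in $\operatorname{Pic}(X)$, and push the result forward to $S$. This defines an injective homomorphism $v\mapsto F_v$ from $\cC$ to the class group of $S$, and $F_v$ fails to be Cartier exactly on the support of $v$.

The next lemma is due to Tan \cite{tan}, see also \cite[Proposition~1.1]{barthrams}. We include a short proof.

\begin{lem}\label{lem:weights}
The weight of a non-zero word $v$ is divisible by three and at least $12$. If it equals $12$, then $h^0(\cO_S(H+F_v))=1$ and $h^1(\cO_S(F_v))=0$.
\end{lem}

\begin{proof}
We first show $h^0(\cO_S(H+F_v))\leq1$. Let $C$ be a general plane section and $\eta=\cO_S(F_v)|_C$. The preimage of the ample curve $C$ in the triple cover defined by $F_v$ is connected, so $\eta$ has order three. Since $\cO_S(F_v)$ has no sections, it suffices to show $h^0(\eta(1))\leq1$.

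Otherwise Riemann--Roch on the smooth plane quintic $C$ shows that a divisor in $|\eta(1)|$ lies on two distinct conics. It has degree five, so these conics share a line, which contains a subdivisor of degree at least four. Therefore $\eta=\cO_C(q-p)$ for two points $p\neq q$, and $3p\sim3q$. This is impossible because $C$ has gonality four.

By \eqref{eq:rr} and Serre duality we now have
\begin{equation*}
5-\tfrac13\wt(v)=h^0(\cO_S(H-F_v))-h^1(\cO_S(F_v))\leq1.
\end{equation*}
Applying this to $v$ and $-v$ gives all claims.
\end{proof}

The following count is the one carried out for twenty cusps in \cite[\S3.1]{brr}.

\begin{lem}\label{lem:dim}
If $S$ has $19$ cusps, then $\dim\cC\geq3$.
\end{lem}

\begin{proof}
We have $H^2=5$ and $(E_p+E_p')^2=-2$. Thus $H$ and the classes $E_p+E_p'$ span a non-degenerate subspace of $H^2(X,\F_3)$ of dimension $20$. Its orthogonal complement is non-degenerate of dimension $33$, and the classes $E_p-E_p'$ span a totally isotropic subspace of it. This subspace has dimension at most $16$.
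\end{proof}

\begin{lem}\label{lem:subcode}
Assume that $S$ has at most $19$ cusps and that $\dim\cC\geq3$. Then $\cC$ has a two-dimensional subspace whose non-zero words all have weight $12$.
\end{lem}

\begin{proof}
Consider the projective plane over $\F_3$ associated with a three-dimensional subspace of $\cC$. We call one of its $13$ points \emph{heavy} if its weight is at least $15$. Each coordinate is non-zero at no more than nine points. So the weights add up to at most $171=13\cdot12+15$, and there are at most five heavy points. Similarly, the weights on a line add up to at most $57$, so every line contains a point that is not heavy.

Suppose that every line contains a heavy point. Given a line with $t$ heavy points, look at the other three lines through one of its remaining points. This shows that there are at least $t+3$ heavy points. It follows that no three heavy points are collinear and that there are exactly five of them. But then each of the four lines through a heavy point contains a second one, and only $\binom52=10$ lines contain a heavy point. This is a contradiction.
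\end{proof}

\subsection{Removing Singular Points}

We will discard the singular points that we do not need by a deformation. This uses the following result. Let a hypersurface of degree $d$ in $\pp^N$ have only isolated weighted homogeneous singularities. Normalize each local equation to have weighted degree one, and let $\alpha$ be the minimum over the singular points of the sum of the weights. Then the singular subscheme imposes independent conditions on forms of degree $k$ for all
\begin{equation}\label{eq:ds}
k>(N-\alpha)d-N-1.
\end{equation}
This is the vanishing theorem \cite[Theorem~9]{dimcasaito} of Dimca and Saito, translated into a statement on defects by \cite{dimca}.

\begin{lem}\label{lem:deform}
Let $S_0$ be a quintic whose singular points are nodes and cusps, and let $\Sigma$ be a set of cusps of $S_0$. Then $S_0$ has a small deformation $S_1$ which is cuspidal and whose cusps correspond to the points of $\Sigma$. If $S_0$ is cuspidal, then every word of $S_0$ supported in $\Sigma$ is a word of $S_1$.
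\end{lem}

\begin{proof}
Here $\alpha\geq\frac43$, so \eqref{eq:ds} holds for $k=5$. Hence the space of quintic forms surjects onto the direct sum of the Tjurina algebras of the singular points. Thus the family of all quintics is a versal deformation of all these points simultaneously. We choose a one-parameter subfamily that keeps the cusps in $\Sigma$ and smoothes all other singular points.

After a base change this family has a simultaneous resolution \cite{brieskorn}. In it the curves $E_p,E_p'$ with $p\in\Sigma$ deform along with the surface, so the relations between their cohomology classes are preserved.
\end{proof}

\begin{lem}\label{lem:spectrum}
If a normal quintic has at least $19$ cusps, then all of its singular points are nodes or cusps.
\end{lem}

\begin{proof}
We normalize the spectrum so that a cusp has the spectral numbers $\frac43$ and $\frac53$. By \cite{varchenko}, an open interval of length one contains no more spectral numbers of the singular points of a normal quintic than spectral numbers of $x^5+y^5+z^5$. This gives the bound $40$ for $(\frac65,\frac{11}5)$ and, after a small shift, the bound $43$ for $I=(\frac65,\frac{11}5]$. In both intervals $19$ cusps contribute $38$.

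By \cite{steenbrink}, the number of spectral numbers in $I$ cannot increase under deformation of a singularity. A singularity that is not simple deforms to one of $\tilde E_6,\tilde E_7,\tilde E_8$ \cite[\S15]{agv}. Each of these has at least seven spectral numbers in $I$, which is too many. A simple singularity other than $A_1$ and $A_2$ deforms to $A_3$, whose spectrum is $\{\frac54,\frac32,\frac74\}$. Its own spectral numbers are less than two, so it contributes at least three to the open interval. This is again too many.
\end{proof}

\section{Quintics with Sixteen Cusps}

The purpose of this section is to prove the following statement and to derive the two theorems from it.

\begin{prop}\label{prop:sixteen}
Let $S$ be a cuspidal quintic with exactly $16$ cusps. Then its code has no two-dimensional subspace whose non-zero words all have weight $12$.
\end{prop}

\subsection{The Associated Cover}

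We assume from now on that $V$ is such a subspace, and we aim for a contradiction. For $0\neq c\in V$ let $\Sigma_c$ be the set of the four cusps outside the support of $c$. The weights of the four lines $\langle c\rangle\subset V$ add up to $48=3\cdot16$. So no coordinate vanishes identically on $V$, and the four sets $\Sigma_c$ form a partition of the cusps.

Let $G=\Hom(V,\C^\times)$, and regard the elements of $V$ as characters of $G$. The classes $F_v$ define a connected $G$-cover
\begin{equation*}
\pi\colon Y\to S,\qquad \pi_*\cO_Y=\bigoplus_{v\in V}\cO_S(F_v),
\end{equation*}
which is \'etale outside the cusps. Over a cusp in $\Sigma_c$ there are three points, each with stabilizer $\ker c$. Thus $Y$ is smooth, and every non-trivial element of $G$ has exactly twelve fixed points. The canonical class $K=\pi^*H$ is ample with $K^2=45$, and every $G$-invariant divisor on $Y$ is a pullback from $S$.

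We let $G$ act on $\cO_Y(nK)=\pi^*\cO_S(n)$ by pullback. The $v$-eigenspace of $H^0(Y,\cO_Y(nK))$ is
\begin{equation*}
R_{n,v}=H^0(S,\cO_S(nH+F_v)).
\end{equation*}
By \Cref{lem:weights} we have $H^1(Y,\cO_Y)=0$, and therefore $H^1(Y,\cO_Y(K))=0$. The space $R_{1,0}$ consists of the linear forms. For $v\neq0$ the space $R_{1,v}$ is spanned by a single section $s_v$, and $\dim R_{2,v}=6$ by \eqref{eq:rr} and Kodaira vanishing.

We denote by $D_v$ the unique effective divisor in $|H+F_v|$. It has degree five, and $s_v$ vanishes along $\pi^*D_v$. The divisor $D_v$ fails to be Cartier exactly at the twelve cusps outside $\Sigma_v$. In particular it passes through them.

\subsection{Three-Term Relations}

Let $0\neq c\in V$. The six elements of $V\setminus\langle c\rangle$ fall into three pairs $\{a,b\}$ with $a+b=c$. We call the corresponding sections $s_as_b\in R_{2,c}$ the \emph{$c$-products}. They all vanish over $\Sigma_c$. In order to find a relation between them, we first determine how many conditions these points impose. The proof follows the method of Ramanujam's connectedness lemma \cite{ramanujam} in the form used in \cite{cfhr}, and it profits from the group action.

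\begin{lem}\label{lem:indep}
Let $\Sigma$ be a coplanar set of at most four cusps. Then $\tilde\Sigma=\pi^{-1}(\Sigma)$ imposes independent conditions on $|2K|$, unless $\Sigma$ consists of four collinear points.
\end{lem}

\begin{proof}
Assume that the conditions are dependent. Let $\Gamma\in|K|$ be the pullback of a plane section through $\Sigma$, and let $\fm\subset\cO_\Gamma$ be the ideal sheaf of $\tilde\Sigma$. Since $H^1(Y,\cO_Y(K))=0$, the system $|2K|$ cuts out the complete canonical system on $\Gamma$. Hence $h^1(\fm\,\omega_\Gamma)>h^1(\omega_\Gamma)\geq1$. By duality the sheaf $\cA=\mathcal{H}om(\fm,\cO_\Gamma)$ satisfies $h^0(\cA)\geq2$.

At a point of $\tilde\Sigma$ the curve $\Gamma$ has a local equation that is invariant under the stabilizer, so it is singular there. Thus the stalk of $\fm$ is not principal, and $\cA=\mathcal{E}nd(\fm)$ is a subalgebra of the sheaf of total quotient rings of $\Gamma$. As $\Gamma$ is Gorenstein, the length of $\cA/\cO_\Gamma$ is $|\tilde\Sigma|\leq12$.

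For $0\neq\kappa\in H^0(\cA)$ let $\Delta\leq\Gamma$ be the largest divisor on which $\kappa$ vanishes generically, and let $B=\Gamma-\Delta\neq0$. The ideal of $\Delta$ in $\cO_\Gamma$ is $\cO_B(-\Delta)$. Multiplication by $\kappa$ induces a map $\fm\,\cO_B\to\cO_B(-\Delta)$. It is an isomorphism at the generic points of $B$, so it is injective with finite cokernel. Comparing Euler characteristics yields
\begin{equation}\label{eq:ramanujam}
\Delta\cdot B\leq|\tilde\Sigma\cap B|\leq12.
\end{equation}

We claim that $\kappa$ can be chosen such that $B$ is $G$-invariant and $K\cdot B\leq24$. If the algebra $H^0(\cA)$ is not reduced, then we take an eigenvector $\kappa$ of $G$ in the last non-zero power of its nilradical. Since $\kappa^2=0$, we have $B\leq\Delta$ and $K\cdot B\leq\frac{45}{2}$.

If $H^0(\cA)$ is reduced, then its primitive idempotents $e_1,\dots,e_r$, where $r\geq2$, give a decomposition $\Gamma=\Gamma_1+\dots+\Gamma_r$ with $\bigoplus\cO_{\Gamma_j}\subset\cA$. The length of $(\bigoplus\cO_{\Gamma_j})/\cO_\Gamma$ is $\sum_{i<j}\Gamma_i\cdot\Gamma_j$, so this number is at most $12$. Put $k_j=K\cdot\Gamma_j$ and let $k_1$ be the largest of these numbers. The Hodge index theorem gives
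\begin{equation*}
45=\Gamma^2\leq\sum_j\frac{k_j^2}{45}+24\leq k_1+24.
\end{equation*}
Thus $k_1\geq21$. The group $G$ permutes the $\Gamma_j$, and $3\cdot21>45$. So $\Gamma_1$ is invariant, and $\kappa=1-e_1$ is as claimed.

We now have $B=\pi^*A$ with $\deg A\in\{1,2\}$, and \eqref{eq:ramanujam} becomes
\begin{equation*}
9\,(\deg A-A^2)\leq|\tilde\Sigma\cap B|\leq12.
\end{equation*}
By \Cref{lem:curves} the left-hand side is at least $12$ for a line and at least $18$ for $\deg A=2$. Hence $A$ is a line that contains four points of $\Sigma$.
\end{proof}

\begin{lem}\label{lem:relation}
For every $0\neq c\in V$ the three $c$-products are linearly dependent.
\end{lem}

\begin{proof}
Choose a point over each cusp of $\Sigma_c$. Let $N$ be the kernel of the evaluation map $R_{2,c}\to\C^4$ at these points. It contains the $c$-products, so there is nothing to prove if $\dim N\leq2$.

We apply \Cref{lem:indep} to three of the cusps and pass to the $c$-eigenspace. This shows that any three of the four evaluations are linearly independent. We may therefore assume that $\dim N=3$ and that the evaluations satisfy a relation with four non-zero coefficients.

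Since $\dim R_{1,0}\,s_c=4$, there is a cusp in $\Sigma_c$ over which $s_c$ does not vanish. Applying the relation to $\ell s_c$, where $\ell$ is a linear form vanishing at the other three cusps, we see that $\Sigma_c$ is coplanar. By \Cref{lem:indep} it lies on a line $\Lambda$, and $\Lambda$ is not a component of $D_c$.

For $a\notin\langle c\rangle$ the curve $D_a$ meets $\Lambda$ in four cusps, while $D_a\cdot\Lambda=1<\frac43$. So $\Lambda$ is a component of $D_a$, and every $c$-product vanishes along $2\pi^*\Lambda$. On the other hand, for a general linear form $\ell$ vanishing on $\Lambda$, the section $\ell s_c\in N$ vanishes only to order one along $\pi^*\Lambda$. Thus the $c$-products span a proper subspace of $N$.
\end{proof}

The divisors $D_v$ may have common components, so it is not obvious that these relations involve all three terms.

\begin{lem}\label{lem:binomial}
No two of the three $c$-products are proportional.
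\end{lem}

\begin{proof}
We begin with two consequences of \Cref{lem:curves}.
\begin{enumerate}
\item[(i)] Let $A\equiv B$ be non-zero effective divisors of degree at most two without a common component. Then $A^2=B^2=A\cdot B\geq0$, so both are conics as in the equality case of \Cref{lem:curves}(2).
\item[(ii)] If $A$ is such a conic and $\Lambda\equiv H-2A$ is a line, then $\Lambda^2=-3$, so $\Lambda$ contains no cusp.
\end{enumerate}

Suppose that $D_a+D_b=D_{a'}+D_{b'}$ for two different pairs with sum $c$. After interchanging $a'$ and $b'$ we may assume that $D_a$ and $D_{a'}$ have a common part of degree at least three. Then
\begin{equation*}
D_a-D_{a'}=D_{b'}-D_b=A-B\sim F_d,\qquad d=a-a'=b'-b,
\end{equation*}
with $A$ and $B$ as in (i). Let $A'$ and $B'$ be the residual cubics. Recall that $B$ has no component in common with $A$ or $B'$. By uniqueness of $D_{\pm d}$ we have
\begin{equation*}
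D_d=A+B',\qquad D_{-d}=B+A'.
\end{equation*}

If one of $a,a',b,b'$ lies in $\langle d\rangle$, then $(a,a')$ or $(b',b)$ equals $(-d,d)$. This gives $2B+A'=2A+B'$, which is impossible. So $\{a,a'\}$ and $\{b,b'\}$ each lie in a non-zero coset of $\langle d\rangle$. The four elements are distinct, so the two cosets are opposite and $c=\pm d$. Interchanging $(a,b,A)$ with $(a',b',B)$ if necessary, we may assume $c=d$.

We abbreviate the element $ia'+kd$ of $V$ by $ik$. Then there are effective divisors $Z$ and $W$ of degree three with
\begin{align*}
D_{11}&=A+Z,& D_{21}&=A+W,& D_{01}&=A+B',\\
D_{10}&=B+Z,& D_{20}&=B+W,& D_{02}&=B+A'.
\end{align*}
The divisor $Z$ does not contain $B$. Otherwise $D_{10}=2B+\Lambda$ with a line $\Lambda$, and (ii) would give $m(D_{10})=6$. The same holds for $W$.

The three products whose indices add up to $a'+2d$ have the divisors
\begin{equation*}
D_{01}+D_{11}=2A+B'+Z,\quad D_{02}+D_{10}=B+Z+D_{02},\quad D_{20}+D_{22}=B+W+D_{22}.
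\end{equation*}
The last two contain $B$ and the first does not. By \Cref{lem:relation} the last two are therefore equal, and $D_{22}=D_{02}+Z-W$. The same argument for the sum $2a'+2d$, with $Z$ and $W$ interchanged, gives $D_{12}=D_{02}+W-Z$.

Write $Z-W=Z_0-W_0$ with effective divisors $Z_0,W_0$ that have no common component. Since $D_{22}$ and $D_{12}$ are effective, we have $Z_0+W_0\leq D_{02}$. Moreover $Z_0-W_0\sim F_{20}$, so (i) applies to $Z_0$ and $W_0$. In particular $m(Z_0)=m(W_0)=6$, and the cusps at which one of them is not Cartier are exactly the twelve cusps outside $\Sigma_{20}$. By (ii) the line $D_{02}-Z_0-W_0$ contains no cusp. Hence $D_{02}$ is Cartier along $\Sigma_{20}$. This is false, because $\Sigma_{20}$ and $\Sigma_{02}$ are disjoint.
\end{proof}

\subsection{A Map to the Projective Plane}

Let $\psi\colon Y\dashrightarrow\pp^7$ be the rational map given by the eight sections $s_v$.

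\begin{lem}\label{lem:surface}
The image of $\psi$ is a surface.
\end{lem}

\begin{proof}
The ratios $s_v/s_w$ realize all non-trivial characters, so $G$ acts faithfully on the image. If the image were a curve, then it would be rational because $H^1(Y,\cO_Y)=0$. But $\operatorname{PGL}_2(\C)$ has no subgroup isomorphic to $(\Z/3\Z)^2$.
\end{proof}

We will identify this surface by comparing it with a model. Fix an isomorphism $V\cong\F_3^2$ and a primitive third root of unity $\zeta$. For $0\neq(i,k)\in V$ consider the cubic form
\begin{equation*}
P_{ik}=\sum_{j\in\F_3}\zeta^{jk}z_j^2z_{j+i}\in\C[z_0,z_1,z_2].
\end{equation*}
The substitution $z_j\mapsto\zeta^jz_j$ multiplies $P_{ik}$ by $\zeta^i$, and the substitution $z_j\mapsto z_{j+1}$ multiplies it by $\zeta^{-k}$. These two substitutions thus define an action of $G$ on $\pp^2$ for which $P_v$ has character $v$. The forms $z_0z_1z_2$ and $z_0^3+z_1^3+z_2^3$ are invariant.

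The $P_v$ span the space generated by the monomials $z_j^2z_{j\pm1}$ and the differences $z_j^3-z_{j+1}^3$. Hence they define an equivariant morphism $P\colon\pp^2\to\pp^7$. It is birational onto its image because $z_j/z_{j+1}=z_j^2z_{j+1}/(z_{j+1}^2z_j)$. Expanding both sides shows
\begin{align*}
\sum_{l\in\F_3}\zeta^{2l}P_{1,l}P_{2,k-l}&=0\qquad\text{for }k\neq0,\\
P_{01}P_{1,k-1}-P_{02}P_{1,k+1}&=(\zeta-\zeta^2)\,\zeta^{-k}P_{2,1-k}P_{2,-1-k}\qquad\text{for all }k.
\end{align*}
The substitution $z_j\mapsto z_{-j}$ sends $P_v$ to $P_{-v}$ and gives three further relations. The $P_v$ define eight distinct smooth cubics. Therefore \Cref{lem:relation}, \Cref{lem:binomial} and \Cref{lem:surface} also hold with $P_v$ in place of $s_v$.

The next lemma shows that these three properties characterize the model. It rests on the classical rigidity of the M\"obius--Kantor configuration \cite{coxeter}, whose proof we recall along the way.

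\begin{lem}\label{lem:hesse}
For a suitable choice of $\zeta$ and after rescaling the $s_v$, there is a dominant $G$-equivariant rational map $\varphi\colon Y\dashrightarrow\pp^2$ with $\psi=P\circ\varphi$.
\end{lem}

\begin{proof}
For a non-zero linear form $f$ on $V$ put
\begin{equation*}
T_f=\prod_{f(v)=1}s_v.
\end{equation*}
Let $M$ be the exponent matrix of these eight monomials. Then $M^tM=2I+J-Q$, where all entries of $J$ are one and $Q$ is the permutation matrix of $v\mapsto-v$. This matrix is positive definite. So the monomials define an isogeny $\iota$ of the torus $\T=(\C^\times)^8/\C^\times$. By \Cref{lem:surface} the $T_f$ span a vector space of dimension at least three, and we regard them as points of its projectivization.

For $0\neq p\in V$ we call the set of the three forms $f$ with $f(p)=1$ a \emph{block}. Any two independent forms $f,g$ lie in a block, whose third element is $-f-g$. The sections $T_f$ of a block are $s_p$ times the three $(-p)$-products. By \Cref{lem:relation} and \Cref{lem:binomial} they give three distinct collinear points.

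We claim that the line $L$ through these points contains no $T_g$ with $g(p)\neq1$. If it contains one with $g(p)=0$, then the blocks through $g$ show that it contains all $T_f$ with $f(p)=-1$. It then also contains $T_{-g}$, so all eight points would lie on $L$. If it contains one with $g(p)=-1$, then we choose $f\neq-g$ with $f(p)=1$ and apply the first case to $-f-g$. This proves the claim.

In dual coordinates the eight blocks are
\begin{gather*}
\{10,01,22\},\quad\{01,20,12\},\quad\{22,20,21\},\quad\{10,02,21\},\\
\{10,11,12\},\quad\{22,02,12\},\quad\{20,02,11\},\quad\{01,11,21\}.
\end{gather*}
The first five of them show that all points lie in the plane spanned by $T_{10}$, $T_{01}$ and $T_{20}$. By the claim we may choose coordinates in this plane such that
\begin{equation*}
T_{10}=(1:0:0),\quad T_{20}=(0:1:0),\quad T_{01}=(0:0:1),\quad T_{02}=(1:1:1).
\end{equation*}
Then $T_{22}=(1:0:t)$ for some $t\in\C$, and the first seven blocks give
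\begin{equation*}
T_{12}=(0:1:1-t),\quad T_{21}=(1:t:t),\quad T_{11}=(1-t:1:1-t).
\end{equation*}
The last block yields $t^2-t+1=0$.

All of this applies to the $P_v$ as well, and replacing $\zeta$ by $\bar\zeta$ replaces their value of $t$ by $\bar t$. We choose $\zeta$ such that the two values of $t$ agree. Since $\iota$ is surjective, we can rescale the $s_v$ such that the $T_f$ satisfy the same linear relations as the corresponding products of the $P_v$. These relations define a plane $\Pi\subset\pp^7$.

The images of $\psi$ and of $P$ are now the closures of two irreducible components of the surface $\iota^{-1}(\Pi\cap\T)$. The kernel of $\iota$ permutes its components transitively. After rescaling once more the two images therefore coincide, and we put $\varphi=P^{-1}\circ\psi$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of \Cref{prop:sixteen}]
Write $\varphi=(\xi_0:\xi_1:\xi_2)$, where the $\xi_j$ are sections of a line bundle $\cL$ on $Y$ with only finitely many common zeros. We compute $\cL^2$ in two ways.

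The $P_v$ have no common zero in $\pp^2$. Hence $s_v=\sigma P_v(\xi_0,\xi_1,\xi_2)$ for a regular section $\sigma$, whose divisor is the common part of the divisors $\pi^*D_v$. We write it as $\pi^*\Phi$. The sections
\begin{equation*}
\sigma\,\xi_0\xi_1\xi_2\qquad\text{and}\qquad\sigma\,(\xi_0^3+\xi_1^3+\xi_2^3)
\end{equation*}
of $\cO_Y(K)$ are invariant because $\varphi$ is equivariant, and they are linearly independent because $\varphi$ is dominant. So they span a pencil of planes, and $\Phi$ lies in every plane section of this pencil. Thus $\Phi$ is zero or a line. From $3\cL\sim\pi^*(H-\Phi)$ we get $\cL^2=(H-\Phi)^2$. This equals $5$ if $\Phi=0$. If $\Phi$ is a line, then it equals $\frac23m(\Phi)$ with $m(\Phi)\leq4$ by \Cref{lem:curves}. Since $\cL^2$ is an integer, we conclude
\begin{equation}\label{eq:first}
\cL^2\in\{0,2,5\}.
\end{equation}

Now let $g,h\in G$ act on $\pp^2$ by $z_j\mapsto\zeta^jz_j$ and $z_j\mapsto z_{j+1}$ respectively. Let $\Gamma_j$ be the divisor of $\xi_j$. Then $g$ preserves each $\Gamma_j$, and $h$ permutes them cyclically. At a fixed point $y$ of $g$, the divisor $\Gamma_j$ has a local equation that is an eigenvector of $g$. Its eigenvalue $\varepsilon_j(y)$ does not depend on the chosen equation. Looking at the rational function $\xi_j/\xi_0$ we find $\varepsilon_j(y)=\zeta^j\varepsilon_0(y)$. As $h$ commutes with $g$, it follows that $\varepsilon_0$ takes three different values on each $h$-orbit of fixed points. So $\varepsilon_0(y)\neq1$ at exactly eight of the twelve fixed points.

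The quotient $Y/\langle g\rangle$ has twelve cusps and is otherwise smooth. The divisor $\Gamma_0$ is the pullback of a divisor $D$ on it, and we have just seen that $m(D)=8$. By \eqref{eq:square} we obtain
\begin{equation*}
\cL^2=3D^2\in16+3\Z.
\end{equation*}
Thus $\cL^2$ is congruent to one modulo three, which contradicts \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:eight}]
Let $a$ and $b$ be words of weight $12$ with distinct supports that share $t$ points. At each common point exactly one of $a+b$ and $a-b$ is non-zero, so
\begin{equation*}
\wt(a+b)+\wt(a-b)=48-3t.
\end{equation*}
\Cref{lem:weights} gives $t\leq8$. If $t=8$, then all non-zero words in the span of $a$ and $b$ have weight $12$, and they are supported on $16$ cusps. By \Cref{lem:deform} we may assume that there are no other singular points. This contradicts \Cref{prop:sixteen}.
\end{proof}

\begin{proof}[Proof of \Cref{thm:main}]
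Suppose that some normal quintic has at least $19$ cusps. By \Cref{lem:spectrum} and \Cref{lem:deform} there is a cuspidal quintic with exactly $19$ cusps. By \Cref{lem:dim} and \Cref{lem:subcode} its code contains independent words $a,b$ such that $a$, $b$, $a+b$ and $a-b$ all have weight $12$. The formula in the previous proof shows that the supports of $a$ and $b$ share exactly eight points. This contradicts \Cref{thm:eight}.
\end{proof}

\section{Concluding Remarks}

Our arguments also restrict the codes of the cuspidal quintics that do exist.

\begin{cor}
The code of a cuspidal quintic has dimension at most two. If its dimension is two, then the weights of its four one-dimensional subspaces are $(12,12,12,15)$, $(12,12,15,15)$ or $(12,12,12,18)$.
\end{cor}

\begin{proof}
There are at most $18$ cusps by \Cref{thm:main}, and by \Cref{thm:eight} there is no two-dimensional subspace whose non-zero words all have weight $12$. The first claim thus follows from \Cref{lem:subcode}. For the second, note that the four weights add up to at most $3\cdot18$, and apply \Cref{lem:weights}.
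\end{proof}

The first of these weight distributions occurs on the quintics with $17$ cusps from \cite{borisovrito}, so the bound on the dimension is sharp. Each of the other two requires $18$ cusps.

\begin{que}
Is there a quintic with $18$ cusps whose code has the weights $(12,12,15,15)$ or $(12,12,12,18)$?
\end{que}

\end{document}
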